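# Sector estimates for hyperbolic isometries via the resolvent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Bourgain–Kontorovich–Sarnak sector estimate for Fuchsian groups of the second kind. It takes place on the surface $\Gamma\backslash\mathbb H$ and uses no representation theory, hypergeometric functions or decay of matrix coefficients. It also improves the error term to the Lax–Phillips exponent, uniformly in both frequencies.

## 1. Introduction

### Setting

Let $\Gamma<\mathrm{PSL}(2,\mathbb R)$ be a non-elementary, geometrically finite group of the second kind with critical exponent $\delta>1/2$. Cusps and torsion are allowed. We let $\Gamma$ act on the unit disc $\mathbb D$, write $z=\tanh(r/2)e^{i\theta}$, and put

$$y(z)=1-|z|^2,\qquad P(z,\zeta)=\frac{y(z)}{|z-\zeta|^2}\quad(|\zeta|=1),\qquad \langle n\rangle=1+|n|.$$

The hyperbolic area $dV=\sinh r\,dr\,d\theta$ is $4y^{-2}$ times Euclidean area. The Laplacian is $\Delta=\partial_r^2+\coth r\,\partial_r+(\sinh r)^{-2}\partial_\theta^2$, and $-\Delta P^s=s(1-s)P^s$.

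We use three classical facts [P, Su, LP], which are the background to the statement in [BKS].

* **(A)** We have $\delta<1$, and $\sum_{\gamma}\|\gamma\|^{-2a}<\infty$ for $a>\delta$. Here $\|\gamma\|^2=2\cosh d(0,\gamma0)$.
* **(B)** The spectrum of $-\Delta$ on $L^2=L^2(\Gamma\backslash\mathbb D)$ below $1/4$ consists of finitely many eigenvalues $s_j(1-s_j)$, where $\delta=s_0>s_1\ge\dots\ge s_N>1/2$. We fix real orthonormal eigenfunctions $\varphi_j$ with $\varphi_0>0$.
* **(C)** We have $\varphi_0(z)=\int P(z,\zeta)^\delta\,d\mu(\zeta)$, where $\mu$ is the Patterson–Sullivan measure. This fixes the normalization of $\mu$.

As in [BKS], put $\hat\mu(2n)=\int\zeta^n\,d\mu(\zeta)$. In the Cartan decomposition $\gamma=k_{\theta_1}a_tk_{\theta_2}$, the element $k_\theta$ rotates $\mathbb D$ by $2\theta$. We take $a_t0=\tanh(t/2)$, in agreement with the definition $2\theta_1=\arg\gamma0$ in [BKS]. For the finitely many $\gamma$ fixing $0$, choose any decomposition. Define

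$$S_{n,k}(T)=\sum_{\gamma\in\Gamma,\ \|\gamma\|<T}e^{2in\theta_1(\gamma)}e^{2ik\theta_2(\gamma)}.$$

Implied constants depend only on $\Gamma$ unless indicated.

### Previous results

The main theorem of Bourgain, Kontorovich and Sarnak [BKS] is the formula

$$S_{n,k}(T)=\sum_{j=0}^N c_j(n,k)T^{2s_j}+O\Big((1+|n|+|k|)^{3/4}\,T^{\frac14+\frac{3\delta}2}(\log T)^{1/4}\Big),\tag{1}$$

with $c_0(n,k)$ expressed through $\hat\mu$. Their proof decomposes $L^2(\Gamma\backslash G)$ under $G=\mathrm{PSL}(2,\mathbb R)$. It computes the matrix coefficients of the complementary series using ladder operators, the line model, the intertwining operator and hypergeometric identities. It bounds the remainder by the decay of tempered matrix coefficients and the Lax–Phillips counting theorem.

For $n=k=0$, Lax and Phillips [LP] obtain the error $T^{(2+2\delta)/3}$ up to logarithms. The authors of [BKS] call this the natural remainder term for (1). Good [G] obtains the corresponding exponent for lattices and fixed $n,k$.

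Later, Vinogradov [V] treated $\mathrm{PSL}(2,\mathbb C)$, avoiding part of the main-term computation by varying $\Gamma$ in its conjugacy class. Mohammadi and Oh [MO] treated $\mathrm{SO}(d,1)$. Both use representation theory. Oh and Shah [OS] obtain the leading term, without an error term, by ergodic methods. We know of no earlier proof of (1) without representation theory, and no improvement of its error term for general $n,k$.

### What is new

**Theorem.** *For all $n,k\in\mathbb Z$ and $T\ge2$,*

$$S_{n,k}(T)=\sum_{j=0}^N c_j(n,k)T^{2s_j}+O\Big(\big(\langle n\rangle\langle k\rangle\big)^{2/3}\,T^{\frac{2+2\delta}3}\log^2T\Big),\tag{2}$$

*where*

$$c_j(n,k)=\sqrt\pi\,\frac{\Gamma(s_j-\frac12)}{\Gamma(s_j+1)}\;b_j(n)\,(-1)^k\,\overline{b_j(k)}.$$

*The numbers $b_j(n)$, defined in (10), satisfy*

$$b_0(n)=\hat\mu(2n),\qquad b_j(n)\ll_\epsilon\langle n\rangle^{\delta-s_j+\epsilon}\quad(\epsilon>0).\tag{3}$$

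This gives the natural remainder term, and it implies (1) even without the logarithm (§5). Two points in the statement of [BKS] need comment.

1. The leading coefficient is printed there with $\hat\mu(2k)$ in place of $(-1)^k\overline{\hat\mu(2k)}$. It must be read as a Fourier coefficient in the coordinate $\theta_2$, as the symmetry $\gamma\mapsto\gamma^{-1}$ shows.
2. It is also asserted there, without proof, that $|c_j(n,k)|\ll|c_j(0,0)|$. This holds for $j=0$, but it is **false** in general for $j\ge1$; we give a counterexample in §5. The bound (3) replaces it. We do not claim that the secondary coefficients are bounded. The analogous estimate in [V] also allows polynomial growth.

### Method

We form two Poincaré series on $\Gamma\backslash\mathbb D$, of angular frequencies $n$ and $-k$. Their pairing equals an explicit factor times the Dirichlet series of $S_{n,k}$, plus an absolutely convergent remainder. It is also a matrix element of the resolvent of $\Delta$. The trivial resolvent bound and a contour shift then give the theorem. A single integral (Lemma 2) both detects the second angle and identifies the Patterson–Sullivan main term.

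This adapts the argument of Goldfeld and Sarnak [GS] for sums of Kloosterman sums, which builds on Selberg [Se]. Risager and Truelsen [RT], following Huber, used Poincaré series and the resolvent for one angle in finite area, and our smoothing is the standard one used there. Edwards [E] recently used the resolvent to reach the Lax–Phillips exponent for circle packings.

No lemma of [BKS] and no earlier asymptotic counting formula is used.

## 2. Poincaré series

Write $(u,v)=\int_{\Gamma\backslash\mathbb D}uv\,dV$, without complex conjugation. Throughout, $s=\sigma+it$ lies in the strip $1/4\le\sigma\le1$. "Holomorphic on the strip" includes continuity up to its boundary.

### Elementary estimates

For $\gamma\in\Gamma$ put

$$q=\gamma^{-1}0,\qquad y_\gamma=1-|q|^2,\qquad \xi_\gamma=e^{2i\theta_1(\gamma)},\qquad \zeta_\gamma=-e^{-2i\theta_2(\gamma)}.$$

Then $\gamma0=|q|\xi_\gamma$ and $q=|q|\zeta_\gamma$. Since $\gamma z$ is a unimodular constant times $(z-q)/(1-\bar qz)$,

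$$y(\gamma z)=\frac{y_\gamma\,y(z)}{|1-\bar qz|^2},\qquad|\gamma z-\gamma0|\le\frac{y_\gamma}{|1-\bar qz|},\qquad y_\gamma\|\gamma\|^2=4-2y_\gamma.\tag{4}$$

Since $|z-\zeta_\gamma|=|1-\bar\zeta_\gamma z|$, the triangle inequality gives

$$\big|\,|z-\zeta_\gamma|-|1-\bar qz|\,\big|\le1-|q|\le\min\big(y_\gamma,\,|1-\bar qz|\big).\tag{5}$$

In particular $|z-\zeta_\gamma|\le2|1-\bar qz|$.

We also need, for $|\zeta|=1$,

$$\int_{\mathbb D}y^\alpha|z-\zeta|^{-\beta}\,dV<\infty\qquad\text{if }\beta>0\text{ and }\alpha>\max(1,\beta).\tag{6}$$

The integral does not depend on $\zeta$, so take $\zeta=1$ and $|\theta|\le\pi$. Choose $\tau>0$ with $1+\beta-\alpha<\tau<\min(1,\beta)$. As $|z-1|\gg\max(y,|\theta|)$, the integrand with respect to Euclidean area is $\ll_\beta y^{\alpha-2-\beta+\tau}|\theta|^{-\tau}$. Both exponents exceed $-1$, which proves (6).

**Lemma 1.** *For $a>\delta$, the function $U_a(z)=\sum_\gamma y(\gamma z)^a$ lies in $L^2$.*

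*Proof.* Choose $b\in(\delta,a)$, so that $U_a\le U_b$. Unfolding and using (4) and (5),

$$\|U_a\|^2\le\sum_\gamma\int_{\mathbb D}y(\gamma z)^b\,y(z)^a\,dV\le4^b\sum_\gamma y_\gamma^b\int_{\mathbb D}y^{a+b}|z-\zeta_\gamma|^{-2b}\,dV.$$

This is finite by (6) and (A). ∎

### The series

Fix a smooth $\chi:[0,1]\to[0,1]$ equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac12,1]$. Define

$$h_n(z)=\chi(|z|)\,|z|^{|n|}e^{in\theta},\qquad f_{n,s}=h_ne^{-sr},\qquad g_{n,s}=\big(-\Delta-s(1-s)\big)f_{n,s}.$$

The terms in $s^2$ cancel, leaving

$$g_{n,s}=e^{-sr}\big(2s\,\partial_rh_n+s(\coth r-1)h_n-\Delta h_n\big).$$

On $|z|\le\frac12$, the derivatives of $h_n$ of order at most two are bounded uniformly in $n$. On $|z|>\frac12$ we have $\Delta h_n=0$, $\coth r-1\ll y$, and

$$|\partial_rh_n|=\frac{|n||z|^{|n|}}{\sinh r}\ll|n|y\,e^{-|n|y/2}.$$

Also $e^{-r}=y/(1+|z|)^2\le y$. Therefore

$$|f_{n,s}|\le y^\sigma,\qquad|g_{n,s}|\ll|s|\,y^\sigma\min(1,\langle n\rangle y)\le|s|\,\langle n\rangle^a\,y^{\sigma+a}\quad(0\le a\le1).\tag{7}$$

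Put $F_{n,s}=\sum_\gamma f_{n,s}\circ\gamma$ and $G_{n,s}=\sum_\gamma g_{n,s}\circ\gamma$. By (7), the series $G_{n,s}$ is dominated by a constant times $|s|\langle n\rangle U_1$. It is therefore an $L^2$-valued holomorphic function on the strip, with

$$\|G_{n,s}\|\ll|s|\langle n\rangle.\tag{8}$$

For $\sigma>\delta$, the series $F_{n,s}$ also converges in $L^2$, and $(-\Delta-s(1-s))F_{n,s}=G_{n,s}$ as distributions. On a complete manifold, an $L^2$ function whose distributional Laplacian is in $L^2$ lies in the domain of the self-adjoint Laplacian [St]. If $\Gamma$ has torsion, apply this on a finite cover. Hence

$$F_{n,s}=R(s)G_{n,s}\quad(\sigma>\delta),\qquad\text{where }R(s)=\big(-\Delta-s(1-s)\big)^{-1}.\tag{9}$$

### The integral

**Lemma 2.** *For $\sigma>1/2$ and $|\zeta|=1$,*

$$\int_{\mathbb D}g_{n,s}(z)P(z,\zeta)^s\,dV=C(s)\,\zeta^n,\qquad\text{where }C(s)=2\sqrt\pi\,\frac{\Gamma(s+\frac12)}{\Gamma(s)}.$$

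*Proof.* The integral converges absolutely by (6) and (7). By rotation we may take $\zeta=1$; call the integral $I$. Write $f_{n,s}=u(r)e^{in\theta}$ and

$$\Psi_n(r)=\int_{-\pi}^{\pi}P(z,1)^se^{in\theta}\,d\theta.$$

Since $g_{n,s}P^s=f_{n,s}\Delta P^s-P^s\Delta f_{n,s}$, Green's formula on the disc of radius $r$ gives

$$I=\lim_{r\to\infty}\sinh r\,(u\Psi_n'-u'\Psi_n)=\lim_{r\to\infty}\sinh r\;u^2\,(\Psi_n/u)'.$$

As $u\sim e^{-sr}$, this says that $(\Psi_n/u)'=(2I+o(1))e^{(2s-1)r}$. Integrating, and using $\sigma>1/2$, we get

$$I=(s-\tfrac12)\lim_{r\to\infty}e^{(1-s)r}\Psi_n(r).$$

Now $P(z,1)=e^r\big(1+(e^{2r}-1)\sin^2(\theta/2)\big)^{-1}$. Substitute $\theta=2e^{-r}x$. The resulting integrand is $O((1+x^2)^{-\sigma})$ for $r\ge1$, so by dominated convergence

$$I=(2s-1)\int_{\mathbb R}\frac{dx}{(1+x^2)^s}=(2s-1)\sqrt\pi\,\frac{\Gamma(s-\frac12)}{\Gamma(s)}=C(s).\qquad∎$$

Define

$$b_j(n)=\frac{(G_{n,s_j},\varphi_j)}{C(s_j)}=\frac1{C(s_j)}\int_{\mathbb D}g_{n,s_j}\,\varphi_j\,dV.\tag{10}$$

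Clearly $b_j(-n)=\overline{b_j(n)}$. By (C), Fubini's theorem and Lemma 2, $b_0(n)=\int\zeta^nd\mu=\hat\mu(2n)$. For $0<\epsilon<1/2$, (7) with $a=\delta-s_j+\epsilon$ gives

$$b_j(n)\ll\langle n\rangle^{\delta-s_j+\epsilon}\|U_{\delta+\epsilon}\|.$$

This proves (3).

## 3. The Dirichlet series

Fix $n,k$ and put $M=\langle n\rangle\langle k\rangle$. Since $e^{2in\theta_1}e^{2ik\theta_2}=(-1)^k\xi_\gamma^n\zeta_\gamma^{-k}$, the Dirichlet series of our counting problem is

$$Z(s)=(-1)^k\sum_\gamma\xi_\gamma^n\zeta_\gamma^{-k}\,\|\gamma\|^{-2s}\qquad(\sigma>\delta).$$

We compare it with

$$W(s)=(-1)^k\,\frac{\big(R(s)G_{n,s},\,G_{-k,s}\big)}{C(s)}.$$

Note that $1/C(s)$ is holomorphic on the strip, and is $O(|s|^{-1/2})$ there by Stirling's formula.

**Lemma 3.** *The function $E=Z-W$ extends holomorphically to the strip $1/4\le\sigma\le1$, where $E(s)\ll M|s|^{5/4}$.*

*Proof.* By (4) and the formula $e^{-r}=y/(1+|z|)^2$,

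$$f_{n,s}(\gamma z)=\|\gamma\|^{-2s}P(z,\zeta_\gamma)^s\,h_n(\gamma z)\,Q^s,\qquad Q=\frac{4-2y_\gamma}{(1+|\gamma z|)^2}\cdot\frac{|z-\zeta_\gamma|^2}{|1-\bar qz|^2}.$$

Let $\sigma>\delta$. By (9) and unfolding,

$$\big(R(s)G_{n,s},G_{-k,s}\big)=\sum_\gamma\int_{\mathbb D}f_{n,s}(\gamma z)\,g_{-k,s}(z)\,dV.$$

Using Lemma 2 to write $C(s)\zeta_\gamma^{-k}$ as an integral, we obtain

$$E(s)=\frac{(-1)^k}{C(s)}\sum_\gamma\int_{\mathbb D}\big(\xi_\gamma^n-h_n(\gamma z)Q^s\big)\,\|\gamma\|^{-2s}P(z,\zeta_\gamma)^s\,g_{-k,s}(z)\,dV.\tag{11}$$

We estimate the right side on the whole strip. Put $d=|z-\zeta_\gamma|$ and $\kappa=y_\gamma/d$. Then $y_\gamma\le2\kappa$, and (4) and (5) give

$$1-|\gamma z|\le|\gamma z-\xi_\gamma|\le4\kappa.$$

Together with (5), this shows that each of the two factors of $Q$ lies in $(0,4]$ and equals $1+O(\kappa)$.

Next, $Q^s-1\ll|s||Q-1|$. This follows from the mean value theorem if $|Q-1|\le\frac12$, and from $Q^s\ll1$ otherwise. On the closed disc, $h_n$ is bounded by $1$ and has Lipschitz constant $O(\langle n\rangle)$, and $h_n(\xi_\gamma)=\xi_\gamma^n$. Hence

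$$\xi_\gamma^n-h_n(\gamma z)Q^s\ll\min\big(1,|s|\langle n\rangle\kappa\big)\le\big(|s|\langle n\rangle\kappa\big)^{3/4}.$$

Now use (7) with $a=1$, together with $y\le2d$ and $\sigma\ge1/4$. The integrand in (11) is

$$\ll M|s|^{7/4}\,y_\gamma^{\sigma+3/4}\,(y/d)^{2\sigma}\,y\,d^{-3/4}\ \ll\ M|s|^{7/4}\,y_\gamma\;y^{3/2}d^{-5/4}.$$

The last expression is integrable over $\mathbb D$ by (6), and then summable over $\gamma$ by (A), since $\delta<1$. This gives both the continuation and the bound. ∎

By (B) and the spectral theorem,

$$R(s)-\sum_{j=0}^N\frac{(\,\cdot\,,\varphi_j)\varphi_j}{(s-s_j)(s+s_j-1)}$$

is holomorphic for $\sigma>1/2$. So $W$ is meromorphic there, with at most simple poles at the $s_j$. The $j$-th term contributes the residue

$$(-1)^k\frac{C(s_j)}{2s_j-1}\,b_j(n)b_j(-k)=s_j\,c_j(n,k).\tag{12}$$

The norm $\|R(s)\|$ is the reciprocal of the distance from $s(1-s)$ to the spectrum. Let $\sigma=\frac12+\varepsilon$, where $0<2\varepsilon\le s_N-\frac12$. Every point of the spectrum has the form $v(1-v)$ with $\operatorname{Re}v=\frac12$ or $v=s_j$, and

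$$|v(1-v)-s(1-s)|=|s-v|\,|s-1+v|.$$

Both factors are at least $\varepsilon$, and their sum is at least $|2s-1|$. So the product is at least $\varepsilon|s-\frac12|\ge\varepsilon^2|s|$. With (8), this gives

$$W(s)\ll\varepsilon^{-2}M|s|^{1/2}\qquad(\sigma=\tfrac12+\varepsilon).\tag{13}$$

The same bound holds for $\sigma\ge\frac12+\varepsilon$ and $|t|\ge1$, because $|\operatorname{Im}s(1-s)|=(2\sigma-1)|t|$.

## 4. Proof of the Theorem

It remains to prove (2). Put

$$X=T^2\ge4,\qquad\eta=\big(MX^{1/2-\delta}\big)^{2/3}.$$

The error term to be proved is $O(\eta X^\delta\log^2X)$. Since $\delta<1$, we have $\eta\ge X^{-1/3}$ and $M^{4/3}/X\le\eta^2$. Apply (3), with $\epsilon=(\delta-s_j)/3$ when $j\ge1$. This gives

$$c_j(n,k)X^{s_j}\ll X^\delta\big(M^{4/3}/X\big)^{\delta-s_j}\le X^\delta\max(1,\eta).\tag{14}$$

**The case $\eta\le1$.** Choose a smooth $w:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[1+\eta,\infty)$, with $w^{(l)}\ll\eta^{-l}$ for $l\le3$. Its Mellin transform $\tilde w(s)=\int_0^\infty w(x)x^{s-1}dx$ satisfies

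$$\tilde w(s)=\frac1s+O(\eta),\qquad\tilde w(s)\ll|s|^{-1}\min\big(1,(\eta|s|)^{-2}\big).$$

The second bound follows by integrating by parts once or three times. Thus $\int|\tilde w(s)||s|^A\,dt\ll\eta^{-A}$ on every vertical line in the strip, for $A=\frac12$ and $A=\frac54$.

For $X/2\le Y\le2X$, Mellin inversion gives

$$\tilde S_{n,k}(Y):=\sum_\gamma e^{2in\theta_1(\gamma)}e^{2ik\theta_2(\gamma)}\,w\Big(\frac{\|\gamma\|^2}Y\Big)=\frac1{2\pi i}\int_{\sigma=1}\big(W(s)+E(s)\big)\tilde w(s)Y^s\,ds.$$

Move the integral of $W$ to $\sigma=\frac12+\varepsilon$, where $\varepsilon=(s_N-\frac12)/(2\log X)$. Move the integral of $E$ to $\sigma=\frac14$. By (12), (13) and Lemma 3,

$$\tilde S_{n,k}(Y)=\sum_jc_j(n,k)\,s_j\tilde w(s_j)\,Y^{s_j}+O\big(MX^{1/2}\eta^{-1/2}\log^2X+MX^{1/4}\eta^{-5/4}\big).$$

The first error term equals $\eta X^\delta\log^2X$. The second is smaller, since $\eta\ge X^{-1/3}$. By (14), replacing $s_j\tilde w(s_j)$ by $1$ costs $O(\eta X^\delta)$. Hence

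$$\tilde S_{n,k}(Y)=\sum_jc_j(n,k)Y^{s_j}+O\big(\eta X^\delta\log^2X\big).\tag{15}$$

Formula (15) also holds for the frequencies $(0,0)$ with the same $\eta$ and $w$, since replacing $M$ by $1$ only decreases the bounds. Therefore

$$\begin{aligned}|S_{n,k}(T)-\tilde S_{n,k}(X)|&\le\#\{\gamma:X\le\|\gamma\|^2\le(1+\eta)X\}\\&\le\tilde S_{0,0}\big((1+\eta)X\big)-\tilde S_{0,0}\big(X/(1+\eta)\big)\ll\eta X^\delta\log^2X.\end{aligned}$$

With (15), this proves (2).

**The case $\eta>1$.** The first case always applies to $n=k=0$. It gives

$$|S_{n,k}(T)|\le S_{0,0}(T)\ll X^\delta.\tag{16}$$

By (14), every main term is $O(\eta X^\delta)$, so (2) holds trivially. ∎

## 5. Comparison with the original statement

This section is not needed for the proof of the Theorem.

### The Theorem implies (1)

Put $L=1+|n|+|k|$ and $\rho=L^3X^{1/2-\delta}$. The error term of (1), without its logarithm, is $X^\delta\rho^{1/4}$. Since $M\le L^2$, the definition of $\eta$ and (14) give

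$$\eta\le\rho^{4/9}X^{-(2\delta-1)/9},\qquad c_j(n,k)X^{s_j}\ll X^\delta\rho^{\delta-s_j}.$$

If $\rho\le1$, then $\eta\log^2X\ll\rho^{1/4}$, so (2) implies (1). This is the whole range in which (1) improves on the trivial bound (16).

To obtain (1) for all $n,k$ and $T\ge2$ at once, replace $c_j$ by $0$ whenever $\delta-s_j>1/4$. For $\rho\le1$, the discarded terms are $O(X^\delta\rho^{1/4})$. For $\rho>1$, the retained terms and $S_{n,k}(T)$ are all $O(X^\delta\rho^{1/4})$.

### The bound $|c_j(n,k)|\ll|c_j(0,0)|$ can fail

**Proposition.** *There is a group $\Gamma$ as in §1 with $N=1$ and $s_1>7/8$ such that $c_1(0,0)=0$, but $c_1(n,n)\ne0$ for some $n$.*

Here $2\delta>2s_1>\frac74>\frac14+\frac{3\delta}2$. So (1) determines the coefficients uniquely, and no other choice of them satisfies the bound.

*Proof.* We use Buser's construction of small eigenvalues (see [Bu]). Take two hyperbolic pairs of pants whose boundary geodesics all have length $\ell$. Glue them along one boundary component, and attach funnels to the other four. The result is a complete surface $\Gamma\backslash\mathbb D$ of infinite area and Euler characteristic $-2$.

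Each pair of pants $\Pi$ has area $2\pi$, and the points of $\Pi$ within distance $1$ of $\partial\Pi$ have area at most $3\ell\sinh1$. So the function $\min(1,\operatorname{dist}(\cdot,\partial\Pi))$ on $\Pi$, extended by zero, has Rayleigh quotient $O(\ell)$, with an absolute constant. By the min–max principle, for small $\ell$ there are at least two eigenvalues below $\frac7{64}=\frac78\cdot\frac18$. In particular $\delta>1/2$ [P].

A complete hyperbolic surface of finite type and Euler characteristic $-2$ has at most two eigenvalues below $1/4$, counted with multiplicity [BMM, Theorem 1.5]. Thus $N=1$ and $s_1>7/8$.

Since $\varphi_1$ is real and orthogonal to $\varphi_0>0$, it vanishes somewhere. Conjugate $\Gamma$ so that $\varphi_1(0)=0$.

Take $s=s_1$. Both $\int_{-\pi}^\pi\varphi_1e^{in\theta}d\theta$ and the nonzero function $\Psi_n$ of Lemma 2 solve

$$\Psi''+\coth r\,\Psi'-\frac{n^2}{\sinh^2r}\Psi+s(1-s)\Psi=0$$

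and are bounded at $r=0$. The indicial roots are $\pm n$, so such solutions form a one-dimensional space. By Lemma 2 and (10), the constant of proportionality is $b_1(n)$:

$$\int_{-\pi}^\pi\varphi_1\,e^{in\theta}\,d\theta=b_1(n)\Psi_n(r).$$

Taking $n=0$ and $r=0$ gives $b_1(0)=\varphi_1(0)=0$, so $c_1(0,0)=0$. Since $\varphi_1\not\equiv0$, some $b_1(n)$ is nonzero, and then $c_1(n,n)\ne0$. ∎

## References

[BKS] J. Bourgain, A. Kontorovich, P. Sarnak, *Sector estimates for hyperbolic isometries*, Geom. Funct. Anal. 20 (2010), 1175–1200. Our comments refer to the text of arXiv:1001.4541.

[BMM] W. Ballmann, H. Matthiesen, S. Mondal, *Small eigenvalues of surfaces of finite type*, Compositio Math. 153 (2017), 1747–1768.

[Bu] P. Buser, *Geometry and Spectra of Compact Riemann Surfaces*, Birkhäuser, 1992.

[E] S. C. Edwards, *Counting circles in Kleinian circle packings*, arXiv:2611.16328 (2026).

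[G] A. Good, *Local Analysis of Selberg's Trace Formula*, Lecture Notes in Math. 1040, Springer, 1983.

[GS] D. Goldfeld, P. Sarnak, *Sums of Kloosterman sums*, Invent. Math. 71 (1983), 243–250.

[LP] P. Lax, R. Phillips, *The asymptotic distribution of lattice points in Euclidean and non-Euclidean spaces*, J. Funct. Anal. 46 (1982), 280–350.

[MO] A. Mohammadi, H. Oh, *Matrix coefficients, counting and primes for orbits of geometrically finite groups*, J. Eur. Math. Soc. 17 (2015), 837–897.

[OS] H. Oh, N. Shah, *Equidistribution and counting for orbits of geometrically finite hyperbolic groups*, J. Amer. Math. Soc. 26 (2013), 511–562.

[P] S. J. Patterson, *The limit set of a Fuchsian group*, Acta Math. 136 (1976), 241–273.

[RT] M. S. Risager, J. L. Truelsen, *Distribution of angles in hyperbolic lattices*, Q. J. Math. 61 (2010), 117–133.

[Se] A. Selberg, *On the estimation of Fourier coefficients of modular forms*, Proc. Sympos. Pure Math. 8 (1965), 1–15.

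[St] R. Strichartz, *Analysis of the Laplacian on the complete Riemannian manifold*, J. Funct. Anal. 52 (1983), 48–79.

[Su] D. Sullivan, *Entropy, Hausdorff measures old and new, and limit sets of geometrically finite Kleinian groups*, Acta Math. 153 (1984), 259–277.

[V] I. Vinogradov, *Effective bisector estimate with application to Apollonian circle packings*, Int. Math. Res. Not. (2014); arXiv:1204.5498.
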